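\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\sbf}{\mathbf{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A sharp non-explosion theorem for multiparameter rough differential equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study nonlinear equations in $k\geq 2$ time variables of the form
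\begin{equation}\label{equation}
Z_{\sbf}=\Phi_{\sbf}+\int_{[0,s_1]\times\dots\times[0,s_k]} f(Z_{\mathbf r})\;d(X_{1,r_1},\dots,X_{k,r_k}),
\end{equation}
where $X_i$ is a weakly geometric $p_i$-rough path and $f$ is bounded together with all of its derivatives. For $k=2$ the integral is the joint rough integral of Cass and Pei \cite{CP23}. We show that \eqref{equation} has a unique local solution whatever the exponents, and that every such equation has a global solution if and only if
\begin{equation}\label{threshold}
\frac1{p_1}+\dots+\frac1{p_k}\geq k-1 .
\end{equation}
When \eqref{threshold} fails we construct solutions which become unbounded. For $k\geq3$ this can happen even though all the integrals are Young integrals. As an application we consider fractional Brownian drivers with Hurst indices $H_i>1/4$. If $\sum_i H_i\geq k-1$, then almost surely all equations are globally solvable. This includes the critical case of two Brownian motions. If $\sum_iH_i<k-1$ and the dimension is at least five, then almost every sample makes some equation explode.
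\end{abstract}

\section*{Introduction}

In one time variable, the theory founded by Lyons \cite{Lyo98} and recast in terms of controlled paths by Gubinelli \cite{Gub04,Gub10} passes from integrals to equations without meeting a new obstacle. An equation with bounded smooth coefficients has a unique solution for all time, however rough the driver.

In several variables much more is known about integrals than about equations. Integrals and equations driven by Young fields are treated in \cite{Tow02,QT07,Har21}, and rough sheets were introduced in \cite{CG14}. Gerasimovi\v{c}s and Hairer \cite{GH19} defined jointly controlled paths for $2\leq p<3$. Cass and Pei \cite{CP23} then integrated these against two rough paths of arbitrary and unrelated regularities and proved a Fubini type theorem. Their main example, the signature kernel \cite{SCFLY21}, solves a linear equation of the form \eqref{equation}. The work closest to ours is that of Cass, Crisan, Iannucci and Turner \cite{CCIT26}. It formulates general two-parameter rough differential equations in this framework, shows that jointly controlled paths can be composed with smooth functions, and proves well-posedness of the signature kernel and Schwinger--Dyson kernel equations. The question remains of when a general nonlinear equation can be solved on a whole rectangle. A mixed increment of $f(Z)$ contains the product of the increments of $Z$ in the separate directions, so the natural estimates are superlinear even when $f$ is bounded.

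Here we answer this question for any number of parameters: the exact condition is \eqref{threshold} (Theorem \ref{main theorem}). For $k=2$ it is Young's condition with equality allowed, which plays no part in defining the integral. For general $k$ it is the non-strict form of the condition in Z\"ust's theorem on integrating H\"older forms \cite{Zus11}. In contrast with the one-parameter theory, equations with bounded coefficients can thus explode for drivers along which the linear signature kernel equation is globally solvable.

The threshold has a simple explanation. Suppose that $Z$ amplifies the oscillations of $X_j$ by a factor $a_j$. Then $f(Z)$ changes appreciably over each piece of $X_j$ of size $1/a_j$, and there can be $a_j^{p_j}$ such pieces. An integral in direction $j$ can therefore be as large as $a_j^{p_j-1}$. The amplification in direction $i$ is an integral over all the other directions, so the equation feeds back on itself through
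\[
a_i\longmapsto \prod_{j\neq i}a_j^{\,p_j-1}.
\]
The induced linear map on logarithms has spectral radius at most one precisely when \eqref{threshold} holds. The two halves of the proof make this picture rigorous. Counting pieces of a fixed size is an idea we take from \cite{CLL13}, and the use of many small loops to force explosion has a one-parameter precedent, for unbounded coefficients, in \cite{Dav08}.

Section 1 introduces jointly controlled paths in $k$ parameters, with norms that measure them at a chosen scale. In Section 2 we derive a maximal inequality on grid-like partitions, which is used in Section 3 to prove existence and stability of solutions. Section 4 constructs exploding solutions and completes the proof of the main theorem. We finish in Section 5 with fractional Brownian motion.

\section{Jointly controlled paths}

For the basic theory of rough paths we refer to \cite{FV10}. The two facts about controlled paths that we need are proved in the appendix. Throughout, $X_i$ is a weakly geometric $p_i$-rough path on $[0,T]$ over $\Real^d$, and $N_i=\lfloor p_i\rfloor$. We fix controls $\omega_i$, positive off the diagonal, such that
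\[
|X^u_{i;s,t}|\leq\omega_i(s,t)^{|u|/p_i}
\]
for all words $u$ in the letters $1,\dots,d$ of length $1\leq|u|\leq N_i$. We write $C_b^\infty$ for the smooth functions which are bounded together with each derivative. Constants may depend on $k$, $d$, the $p_i$ and the dimension of the state space without mention.

Consider first one parameter, and drop the index $i$. Let $\Scal$ be the span of the words of length less than $N$. It is a commutative algebra under the shuffle product followed by deletion of longer words. For a Banach space $E$ and a map $z=\sum_u z^u u$ from an interval $I$ to $\Scal\otimes E$, define the remainders
\[
R^u_{s,t}=z^u_t-\sum_{|v|<N-|u|}z_s^{vu}X^v_{s,t}.
\]

\begin{definition}[Scales]
A scale on $I$ consists of a number $\delta\in(0,1]$ and a partition $\Dcal$ of $I$. It is fine if $\omega(J)\leq\delta^p$ for each interval $J$ of $\Dcal$. The test functionals of the scale are the values $z\mapsto z_s^\emptyset$ and the oscillations
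\[
z\mapsto\delta^{|u|}z^u_s\quad(u\neq\emptyset),\qquad
z\mapsto\frac{\delta^N R^u_{s,t}}{\omega(s,t)^{(N-|u|)/p}}\quad(|u|<N),
\]
where in the last expression $s<t$ lie in the same interval of $\Dcal$.
\end{definition}

Each test functional is a finite linear combination of point evaluations, so functionals in different variables can be tensored.

\begin{definition}[Jointly controlled paths]
Let $\Bcal=I_1\times\dots\times I_k$ be a box with a scale on each side. For $Z:\Bcal\to\Scal_1\otimes\dots\otimes\Scal_k\otimes E$ put
\[
\|Z\|=\sup\big|(\ell_1\otimes\dots\otimes\ell_k)Z\big|,
\]
where $\ell_i$ ranges over the test functionals in direction $i$. Let $[Z]$ be the same supremum restricted to tuples containing at least one oscillation. We call $Z$ jointly controlled if $\|Z\|<\infty$, and denote the resulting Banach space by $\Dscr(\Bcal;E)$.
\end{definition}

A cell $Q$ is a product of intervals of the partitions. We write $\|Z\|_Q$ and $[Z]_Q$ when only functionals located in $Q$ are used, so that $\|Z\|=\max_Q\|Z\|_Q$. We write $\|Z\|_1$ for the norm on the whole box with all $\delta_i=1$ and trivial partitions. Chen's identity gives
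\[
R^u_{s,t}=R^u_{r,t}+\sum_{|v|<N-|u|}R^{vu}_{s,r}X^v_{r,t}\qquad(s\leq r\leq t).
\]
Hence all scales give equivalent norms, with constants depending only on the scales and the controls. Every oscillation carries a positive power of $\delta_i$, so
\begin{equation}\label{small seminorm}
[Z]\leq\big(\max_i\delta_i\big)\|Z\|_1 .
\end{equation}
If $\Bcal^i$ denotes the box with its $i$-th side removed, the definition gives an isometric identification
\begin{equation}\label{nesting}
\Dscr(\Bcal;E)=\Dscr\big(I_i;\Dscr(\Bcal^i;E)\big).
\end{equation}
For $k=2$, our space consists of jointly controlled paths in the sense of \cite{CP23} with uniformly bounded remainders and controlled mixed variation. As in \cite{CCIT26}, where \eqref{nesting} also appears, the symmetry of the mixed derivatives is built into the notation.

Let $Z^\emptyset$ be the component of $Z$ indexed by $k$ empty words. For $Z$ with coefficients in $\Real^D$ and $f$ smooth, define pointwise
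\[
f(Z)=\sum_{j\geq0}\frac1{j!}D^jf(Z^\emptyset)(Z-Z^\emptyset)^j .
\]
The sum is finite because $Z-Z^\emptyset$ is nilpotent. In the next lemma it is essential that no bound on $Z^\emptyset$ is assumed.

\begin{lemma}\label{composition lemma}
Let $Q$ be a cell of fine scales. Then $\|ZZ'\|_Q\leq C\|Z\|_Q\|Z'\|_Q$ for scalar $Z,Z'$. If $f\in C_b^\infty$ and $[Z]_Q,[Z']_Q\leq M$, then
\[
\|f(Z)\|_Q\leq C_{f,M},\qquad\|f(Z)-f(Z')\|_Q\leq C_{f,M}\|Z-Z'\|_Q .
\]
The constants do not depend on the drivers, the scales or the cell.
\end{lemma}

\begin{proof}
We prove the product bound and the bound on $f(Z)$ by induction on the number of parameters, the case of no parameters being trivial. Suppose that they hold on $E=\Dscr(Q^1;\Real^D)$. Taylor's formula with integral remainder holds pointwise, and the test functionals commute with the integral in it. The induction hypothesis therefore gives
\[
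\|f(z+h)-f(z)-Df(z)h\|\leq C\|h\|^2
\]
locally in $E$, and likewise for each derivative of $f$. So $F:z\mapsto f(z)$ is smooth on $E$, with $D^jF(z)$ given by multiplication by $D^jf(z)$. Each derivative of $F$ is bounded on the convex set $U=\{z:[z]\leq M\}$.

Now let $[Z]_Q\leq M$ and use \eqref{nesting} to view $Z$ as an $E$-valued controlled path in the first variable. Its values lie in $U$ and its oscillations are bounded by $M$, so Lemma \ref{one parameter composition} bounds $F(Z)=f(Z)$. The same lemma, applied to multiplication on a product of unit balls, gives the product bound. This completes the induction. The Lipschitz bound follows from
\[
f(Z)-f(Z')=\int_0^1Df\big(Z'+\theta(Z-Z')\big)(Z-Z')\,d\theta .\qedhere
\]
\end{proof}

By \eqref{small seminorm} and the equivalence of norms, $f$ maps bounded subsets of $\Dscr(\Bcal;\Real^D)$ to bounded sets.

Let $\Ical_i^a$ be rough integration against the coordinate $X_i^a$ from the left endpoint of $I_i$, acting through \eqref{nesting}. It is a bounded operator by Lemma \ref{one parameter integration}. A rough integral is a limit of Riemann sums, so it commutes with bounded linear maps of the target space. Thus $\Ical_i^a$ commutes with test functionals and with integrations in the other variables. For a family $G=(G_a)$ indexed by $a\in\{1,\dots,d\}^k$ we set $\|G\|=\max_a\|G_a\|$ and
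\[
\Ical G=\sum_a\Ical_1^{a_1}\cdots\Ical_k^{a_k}G_a .
\]
For $k=2$, the Fubini type theorem of \cite{CP23} identifies $(\Ical G)^\emptyset$ with the joint rough integral.

\begin{definition}[Solutions]
Let $f=(f_a)$ with $f_a\in C_b^\infty(\Real^D;\Real^D)$, and let $\Phi\in\Dscr([0,T]^k;\Real^D)$. A solution of \eqref{equation} on a box $\Bcal=[0,s_1]\times\dots\times[0,s_k]$ is an element $Z\in\Dscr(\Bcal;\Real^D)$ with $Z=\Phi+\Ical f(Z)$. It is global if $\Bcal=[0,T]^k$.
\end{definition}

The Goursat problem is the case where $\Phi$ is a sum of terms each independent of one variable. For smooth drivers the rough integrals are classical, and $Z^\emptyset$ solves \eqref{equation} in the usual sense.

\section{A maximal inequality on grid-like partitions}

Fix fine scales on a box $\Bcal$, with $m_i$ intervals in direction $i$. Write $Q'\preceq Q$ if each side of the cell $Q'$ equals, or lies to the left of, the corresponding side of $Q$. The quantity that governs the equation is
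\begin{equation}\label{Lambda}
\Lambda=\delta_1\cdots\delta_k\,\max_i\prod_{j\neq i}m_j .
\end{equation}
An integral over $\Bcal$ collects contributions from all $m_1\cdots m_k$ cells. An oscillation of it in direction $i$ sees only one layer of cells, and this saves the factor $m_i$.

\begin{theorem}[Maximal inequality]\label{maximal theorem}
There is a constant $C$, independent of the drivers, the box and the fine scales, such that
\[
\|\Ical G\|_Q\leq C\,\delta_1\cdots\delta_k\sum_{Q'\preceq Q}\|G\|_{Q'},\qquad[\Ical G]\leq C\Lambda\|G\| .
\]
\end{theorem}

\begin{proof}
Let $\ell_i$ be a test functional located in an interval $J$ of $\Dcal_i$. On $J$, the path $\Ical_i^az$ is the integral started at the left endpoint of $J$, plus the constants $\int_{J'}z\,dX_i^a$ for the intervals $J'$ to the left of $J$. Hence $\ell_i\Ical_i^a$ is a sum of operators indexed by $J$ and these $J'$, each depending only on the restriction of $z$ to its own interval. By Lemma \ref{one parameter integration} each has norm at most $C\delta_i$, for any Banach target. If $\ell_i$ is an oscillation it annihilates constants, and only the term indexed by $J$ is present.

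By the commutation properties of the integrals,
\[
(\ell_1\otimes\dots\otimes\ell_k)\,\Ical_1^{a_1}\cdots\Ical_k^{a_k}G_a=(\ell_k\Ical_k^{a_k})\cdots(\ell_1\Ical_1^{a_1})G_a .
\]
Expand each factor and use \eqref{nesting}. For functionals located in $Q$ we obtain a sum over cells $Q'\preceq Q$ of terms bounded by $C\delta_1\cdots\delta_k\|G\|_{Q'}$. If $\ell_i$ is an oscillation, the sum has at most $\prod_{j\neq i}m_j$ terms.
\end{proof}

Combining this with Lemma \ref{composition lemma} gives a constant $K$, depending only on $f$, such that for fine scales and $[Z],[Z']\leq1$,
\begin{gather}
[\Ical f(Z)]\leq K\Lambda,\qquad\|\Ical f(Z)\|\leq K\prod_im_i\delta_i,\label{a priori}\\
\|\Ical f(Z)-\Ical f(Z')\|_Q\leq K\,\delta_1\cdots\delta_k\sum_{Q'\preceq Q}\|Z-Z'\|_{Q'}.\label{volterra}
\end{gather}
The second bound in \eqref{a priori} is typically large. This does no harm, because only the seminorm $[Z]$ enters the hypothesis.

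Define the Picard iterates by $Z^{(0)}=\Phi$ and $Z^{(r+1)}=\Phi+\Ical f(Z^{(r)})$. They are jointly controlled on all of $[0,T]^k$.

\begin{lemma}\label{picard lemma}
On any box $\Bcal=\prod_i[0,s_i]$ there is at most one solution. If the Picard iterates are bounded in $\Dscr(\Bcal;\Real^D)$, then they converge in this space to a solution.
\end{lemma}

\begin{proof}
Suppose that the iterates are bounded. By \eqref{small seminorm} we may choose fine scales such that $[Z^{(r)}]\leq1$ for all $r$ and $K\delta_1\cdots\delta_k\leq1/2$. Let $x_r$ be the vector with entries $\|Z^{(r+1)}-Z^{(r)}\|_Q$. By \eqref{volterra} we have $x_{r+1}\leq Ax_r$ entrywise, where $A_{Q,Q'}=\frac12\mathbf 1_{Q'\preceq Q}$. The matrix $A$ is triangular for any ordering of the cells that extends $\preceq$, so its spectral radius is $1/2$. Hence $\sum_rx_r<\infty$ and the iterates converge. The limit is a solution by \eqref{volterra}. For two solutions, the same argument shows that the vector $x$ of cell norms of their difference satisfies $x\leq Ax$, so $x=0$.
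\end{proof}

\section{Existence and stability of solutions}

It remains to bound the iterates. The basic observation is that, by \eqref{a priori},
\begin{equation}\label{invariance}
[\Phi]\leq\tfrac12,\quad K\Lambda\leq\tfrac12,\quad[Z]\leq1\qquad\Longrightarrow\qquad[\Phi+\Ical f(Z)]\leq1 .
\end{equation}
So under the first two conditions all iterates have seminorm at most one. They are then bounded by the second inequality in \eqref{a priori}.

\begin{theorem}[Local existence]\label{local theorem}
For any $p_1,\dots,p_k\geq1$ and each $i$, there is $\tau>0$ such that \eqref{equation} has a unique solution on the slab $\{\sbf\in[0,T]^k:s_i\leq\tau\}$.
\end{theorem}

\begin{proof}
Let $\delta=(1+2\|\Phi\|_1)^{-1}$, and take fine scales with $\delta_j=\delta$ for $j\neq i$. Choose $\delta_i\leq\delta$ with $K\delta_i\prod_{j\neq i}m_j\leq1/2$. Then choose $\tau$ with $\omega_i(0,\tau)\leq\delta_i^{p_i}$, so that we may take $m_i=1$. The result follows from \eqref{small seminorm}, \eqref{invariance} and Lemma \ref{picard lemma}.
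\end{proof}

For a box $\Bcal$, let $\Lambda_*(\Bcal)$ be the lower limit of \eqref{Lambda} over fine scales on $\Bcal$ as $\max_i\delta_i\to0$.

\begin{condition}\label{counting condition}
For every $\varepsilon>0$ there is a grid-like partition of $[0,T]^k$ into boxes $\Bcal$ with $\Lambda_*(\Bcal)<\varepsilon$.
\end{condition}

\begin{theorem}[Global existence]\label{global theorem}
Suppose that Condition \ref{counting condition} holds. Then for every $f\in C_b^\infty$ and every jointly controlled $\Phi$, the equation \eqref{equation} has a unique global solution. Its norm is bounded in terms of $f$, $\|\Phi\|_1$ and the controls.
\end{theorem}

\begin{proof}
Take the partition from Condition \ref{counting condition} with $\varepsilon=1/(2K)$. It does not depend on $\Phi$. We show that the iterates are bounded on each of its boxes, by induction along an ordering that extends $\preceq$.

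Let $\Bcal$ be one of the boxes, and let $\Ical_\Bcal$ denote integration from its lower corner. Split each of the $k$ integrals at the points of the partition. This gives, on $\Bcal$,
\[
Z^{(r+1)}=\Phi^{(r)}+\Ical_\Bcal f(Z^{(r)}),
\]
where $\Phi^{(r)}-\Phi$ is a bounded linear function of the restrictions of $f(Z^{(r)})$ to the boxes strictly preceding $\Bcal$. By the induction hypothesis, $\sup_r\|\Phi^{(r)}\|_1<\infty$ on $\Bcal$.

Since $\Lambda_*(\Bcal)<1/(2K)$, there are fine scales on $\Bcal$ with $K\Lambda\leq1/2$ and $\max_i\delta_i$ as small as we please. By \eqref{small seminorm} we can arrange that $[\Phi]\leq1$ and $[\Phi^{(r)}]\leq1/2$ for all $r$. Then \eqref{invariance} gives $[Z^{(r)}]\leq1$ for all $r$, and \eqref{a priori} bounds the iterates on $\Bcal$.

By the equivalence of norms the iterates are bounded on $[0,T]^k$, and Lemma \ref{picard lemma} applies. All the bounds depend only on the stated quantities.
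\end{proof}

\begin{corollary}\label{exponent corollary}
Let $\gamma=\sum_i1/p_i-(k-1)$. If $\gamma\geq0$, then Condition \ref{counting condition} holds. If $\gamma>0$, there is a constant $C$, depending only on $f$ and the exponents, such that
\[
\sup_{[0,T]^k}|Z^\emptyset-\Phi^\emptyset|\leq C\Big(1+\|\Phi\|_1+\sum_i\omega_i(0,T)\Big)^C .
\]
\end{corollary}

\begin{proof}
For $\lambda\in(0,1]$ take $\delta_i=\lambda^{1/p_i}$, and cut $I_i$ each time the control reaches $\lambda$. Superadditivity gives $m_i\leq1+\omega_i(I_i)/\lambda$, and so
\[
\Lambda\leq\lambda^\gamma\max_i\prod_{j\neq i}\big(\lambda+\omega_j(I_j)\big).
\]
If $\gamma\geq0$ we obtain $\Lambda_*(\Bcal)\leq\max_j\omega_j(I_j)^{k-1}$, which is small on small boxes.

If $\gamma>0$, work on the whole cube and put $L=1+\|\Phi\|_1+\sum_i\omega_i(0,T)$. The first two conditions in \eqref{invariance} hold when $\lambda$ is a suitable constant times a negative power of $L$. Then \eqref{a priori} gives $\|Z-\Phi\|\leq KL^k\lambda^{\gamma-1}$.
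\end{proof}

\begin{theorem}[Stability]
Let $X_i^{(n)}$ be rough paths with the same controls $\omega_i$, converging pointwise to $X_i$, and suppose that Condition \ref{counting condition} holds. Let $\Phi^{(n)}$ be jointly controlled by these drivers, with bounded norms, and converge pointwise to $\Phi$. Then the corresponding solutions converge uniformly to the solution of \eqref{equation}.
\end{theorem}

\begin{proof}
By Theorem \ref{global theorem} the solutions have bounded norms, so all their components are bounded and equicontinuous. Any subsequential uniform limit $Z$ is jointly controlled by the $X_i$. By the estimate \eqref{sewing}, Riemann sums approximate the rough integrals uniformly in $n$. Each integration therefore preserves pointwise convergence of bounded sequences, as does composition with $f$. So $Z$ solves \eqref{equation}, and uniqueness identifies it.
\end{proof}

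\section{Explosion beyond the threshold}

In this section $T=1$. We build an equation which runs the feedback described in the introduction on a sequence of boxes accumulating at $(1,\dots,1)$.

Let $I_n=[1-2^{1-n},1-2^{-n}]$ for $n\geq1$, and let $I_n'$ be its middle third. Choose smooth functions $\chi_n,\psi_n$ with values in $[0,1]$ and compact support in the interior of $I_n$. We require that $\psi_n=1$ on $I_n'$, that $\chi_n=1$ on an open interval containing the support of $\psi_n$, and that the $j$-th derivatives of both are $O(2^{nj})$.

Fix $\alpha_1,\dots,\alpha_k\in(0,1]$ with
\[
\kappa:=k-1-\sum_i\alpha_i>0,
\]
and put
\[
\rho=1+\frac\kappa2,\qquad\varepsilon=\frac{\kappa}{4k},\qquad\lambda_n=\exp(-\rho^n).
\]
Our drivers start at zero. We write $X_i=(\bar X_i,\hat X_i)$, where $\hat X_i$ is the last coordinate.

\begin{condition}\label{roughness condition}
For each $i$ we have $|t-s|\leq C\omega_i(s,t)^{N_i/p_i}$. Moreover there are $n_0$ and functions $g_{i,n}:\Real^{d-1}\to\Real$, forming a bounded family in $C_b^\infty$, such that
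\[
J_{i,n}:=\int_0^1\psi_n(s)\,g_{i,n}\big(\lambda_n^{-\alpha_i}\bar X_{i,s}\big)\,d\hat X_{i,s}
\quad\text{satisfies}\quad|J_{i,n}|\geq\lambda_n^{\alpha_i-1+\varepsilon}\quad(n\geq n_0).
\]
\end{condition}

The first requirement ensures that a smooth function of time is a controlled path, with all components other than the value equal to zero.

\begin{lemma}[Cascade]\label{cascade lemma}
Suppose that Condition \ref{roughness condition} holds. Then there are $f\in C_b^\infty$ and a jointly controlled $\Phi$ such that \eqref{equation} has a solution on $\prod_i[0,s_i]$ for every $\sbf\neq(1,\dots,1)$, and $Z^\emptyset_{t,\dots,t}$ is unbounded as $t\uparrow1$. In particular there is no global solution.
\end{lemma}

\begin{proof}
For $n\geq n_0$ and $1\leq i\leq k$, set
\[
c_{i,n}=\frac{\lambda_{n+1}^{-\alpha_i}}{\prod_{j\neq i}J_{j,n}},\qquad c_{0,n}=\frac1{\prod_jJ_{j,n}} .
\]
We have $\lambda_{n+1}=\lambda_n^\rho$ and $\sum_{j\neq i}(1-\alpha_j)=\alpha_i+\kappa$. Therefore
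\begin{equation}\label{small coefficients}
|c_{i,n}|\leq\lambda_n^{\kappa-\kappa\alpha_i/2-(k-1)\varepsilon}\leq\lambda_n^{\kappa/4},\qquad
|c_{0,n}|\leq\lambda_n^{1+\kappa-k\varepsilon}\leq\lambda_n^{\kappa/4}.
\end{equation}

We write down the solution first and the equation afterwards. Consider the controlled paths
\[
U_{i,n}(s)=\int_0^s\chi_n\,d\bar X_i,\qquad V_{i,n}(s)=\int_0^s\psi_n\,g_{i,n}\big(\lambda_n^{-\alpha_i}\bar X_i\big)\,d\hat X_i .
\]
They vanish to the left of $I_n$ and are constant to the right of it, where $V_{i,n}=J_{i,n}$. Define
\begin{align*}
P_i(\sbf)&=\lambda_{n_0}^{-\alpha_i}U_{i,n_0}(s_i)+\sum_{n\geq n_0}c_{i,n}\,U_{i,n+1}(s_i)\prod_{j\neq i}V_{j,n}(s_j)\qquad(1\leq i\leq k),\\
P_0(\sbf)&=\sum_{n\geq n_0}c_{0,n}\prod_jV_{j,n}(s_j).
\end{align*}
On any box $\prod_i[0,s_i]$ other than the whole cube these sums are finite, so they are jointly controlled there.

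Suppose that $s_j\in\operatorname{supp}\psi_n$ and that $s_l\geq\min I_n$ for all $l$. In $P_j$, the terms containing $U_{j,n'}$ with $n'>n$ vanish, and those with $n'<n$ are constant. By the choice of $c_{j,n-1}$, or by definition if $n=n_0$, the coefficient of $U_{j,n}$ is $\lambda_n^{-\alpha_j}$. Since $\chi_n=1$ near $s_j$, there is a constant vector $y_{j,n}$ such that on this set
\begin{equation}\label{amplified}
P_j=\lambda_n^{-\alpha_j}\bar X_{j,s_j}+y_{j,n}.
\end{equation}
The identity holds for all components of the jointly controlled paths.

Now take as unknown $Z=(\sigma,P_0,P_1,\dots,P_k)$, where $\sigma\in\Real^k$ serves as a clock. Put
\[
G_{j,n}(Z)=\psi_n(\sigma_j)\,g_{j,n}(P_j-y_{j,n}).
\]
Let $f$ be the coefficient of the following system, in which $d$ on the left denotes the mixed differential in all $k$ variables:
\begin{align*}
d\sigma&=0,\\
dP_0&=\sum_{n\geq n_0}c_{0,n}\prod_jG_{j,n}(Z)\;\prod_jd\hat X_j,\\
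dP_i&=\sum_{n\geq n_0}c_{i,n}\,\chi_{n+1}(\sigma_i)\prod_{j\neq i}G_{j,n}(Z)\;d\bar X_i\prod_{j\neq i}d\hat X_j .
\end{align*}
The bounds \eqref{small coefficients} decay doubly exponentially in $n$, whereas each derivative of the cutoffs grows only exponentially. So $f\in C_b^\infty$. Let $\Phi$ have $\sigma$-component $\sbf$, $P_0$-component zero, and $P_i$-component $\lambda_{n_0}^{-\alpha_i}U_{i,n_0}(s_i)$.

Substitute $\sigma=\sbf$ and the functions $P_i$ defined above. On the support of the $n$-th summand, \eqref{amplified} applies to each factor $G_{j,n}$ that occurs. The summand is therefore a product of controlled paths in the separate variables, and its joint integral is the product of their integrals. These products are exactly the terms defining $P_0,\dots,P_k$. Hence $Z=\Phi+\Ical f(Z)$.

Finally, $P_0(t,\dots,t)=n-n_0+1$ at $t=\max I_n$. A global solution would be bounded and would agree with $Z$ by Lemma \ref{picard lemma}, which is impossible.
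\end{proof}

\begin{theorem}[Sharp threshold for global existence]\label{main theorem}
Let $k\geq2$ and $p_1,\dots,p_k\geq1$.
\begin{enumerate}
\item If $\sum_i1/p_i\geq k-1$, then \eqref{equation} has a unique global solution for all weakly geometric $p_i$-rough paths $X_i$, all $f\in C_b^\infty$ and all jointly controlled $\Phi$.
\item If $\sum_i1/p_i<k-1$, then there are $1/p_i$-H\"older geometric rough paths over $\Real^2$, smooth on $[0,1)$, together with $f\in C_b^\infty$ and a jointly controlled $\Phi$, for which the solution exists on $[0,1)^k$ and is unbounded.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part is Theorem \ref{global theorem} with Corollary \ref{exponent corollary}. For the second we verify Condition \ref{roughness condition} with $\alpha_i=1/p_i$.

Let $N=\max_iN_i$. By Chow's theorem \cite[Chapter 7]{FV10} there is a piecewise linear path $\beta=(\bar\beta,\hat\beta)$ in $\Real^2$, starting at zero, whose signature up to level $N+1$ is $\exp(\operatorname{ad}_{e_1}^Ne_2)$. Reparametrise it on $[0,1]$ to be smooth, and constant near both endpoints. It is a loop with trivial signature up to level $N$. The coefficient of $e_1^Ne_2$ gives
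\[
\int_0^1\frac{\bar\beta^N}{N!}\,d\hat\beta=1 .
\]
Let $g$ be smooth with compact support and equal to $x^N/N!$ on the range of $\bar\beta$. Take $g_{i,n}=g$.

Let $M_n=\lceil4^{-n}\lambda_n^{-1}\rceil$. On $I_n'$ let $X_i$ run $M_n$ times around $\lambda_n^{\alpha_i}\beta$, taking time $\tau_n=|I_n'|/M_n$ for each turn. Let $X_i=0$ elsewhere. Then for large $n$,
\[
J_{i,n}=M_n\lambda_n^{\alpha_i}\geq4^{-n}\lambda_n^{\alpha_i-1}\geq\lambda_n^{\alpha_i-1+\varepsilon}.
\]

During one turn, the homogeneous norm of an increment of the step-$N_i$ lift of $X_i$ is at most a constant times the length travelled. It is therefore bounded by
\[
C\lambda_n^{\alpha_i}\frac{|t-s|}{\tau_n}\leq C\Big(\frac{\lambda_n}{\tau_n}\Big)^{\alpha_i}|t-s|^{\alpha_i},
\qquad\text{where}\quad\frac{\lambda_n}{\tau_n}\leq3\cdot2^n(4^{-n}+\lambda_n)\to0 .
\]
The lift returns to the identity after each turn, so any increment is a product of at most two increments of this kind. The lift is thus an $\alpha_i$-H\"older rough path on $[0,1]$. It is the limit in the H\"older metric of the smooth paths obtained by keeping finitely many $n$, so it is geometric. We may take $\omega_i(s,t)=C|t-s|$, and Lemma \ref{cascade lemma} applies.
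\end{proof}

In this example $Z^\emptyset$ is a smooth classical solution on $[0,1)^k$. The explosion therefore does not depend on our choice of solution concept.

The same threshold holds for Young equations driven by fields which need not be products. For $\alpha_i\in(1/2,1]$, take $p_i=1/\alpha_i$ and $\omega_i(s,t)=t-s$. Then $N_i=1$, and $\Dscr$ is the space of fields whose increments in each set of directions $A$ are $O(\prod_{i\in A}|t_i-s_i|^{\alpha_i})$.

\begin{corollary}[Young fields]
The Young equation $Z=\Phi+\int f(Z)\,d\Xi$ has a global solution for all $f\in C_b^\infty$ and all fields $\Phi,\Xi$ in this space if and only if $\sum_i\alpha_i\geq k-1$.
\end{corollary}

\begin{proof}
Let $\Bcal=\prod_i[s_i,t_i]$ lie in a cell $Q$ of fine scales. The multiparameter Young inequality \cite{Tow02,Har21} gives
\[
\Big|\int_\Bcal G\,d\Xi\Big|\leq C\|\Xi\|_1\|G\|_Q\prod_i(t_i-s_i)^{\alpha_i}.
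\]
Splitting the indefinite integral over cells, we obtain Theorem \ref{maximal theorem} with constant $C\|\Xi\|_1$. The proofs of Lemma \ref{picard lemma} and Theorem \ref{global theorem} use only this estimate and the additivity of the integral, so sufficiency follows from Corollary \ref{exponent corollary}. For necessity take $\Xi=X_1\otimes\dots\otimes X_k$ in Theorem \ref{main theorem}.
\end{proof}

For example, a three-parameter Young equation can explode at any common H\"older exponent in $(1/2,2/3)$, and cannot at exponent $2/3$.

\section{Fractional Brownian drivers}

We finish by showing that the threshold is attained by typical paths. Let $X_i$ be the canonical lift of a fractional Brownian motion in $\Real^d$ with independent coordinates and Hurst index $H_i\in(1/4,1)$. We make no assumption on the joint law of $X_1,\dots,X_k$. The lift has stationary increments, is self-similar, and is the almost sure limit of its dyadic piecewise linear approximations. Its $p$-variation has moments of all orders for $p>1/H_i$; see \cite{CQ02} and \cite[Chapter 15]{FV10}.

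Fix $p_i>1/H_i$ with $\lfloor p_i\rfloor=\lfloor1/H_i\rfloor$, and use the controls
\[
\omega_i(s,t)=|t-s|^{p_iH_i}+\sum_{1\leq|u|\leq N_i}\|X_i^u\|^{p_i/|u|}_{p_i/|u|\text{-var};[s,t]} .
\]
On the line $\sum_iH_i=k-1$ these exponents violate \eqref{threshold}, so we need the finer Condition \ref{counting condition}.

\begin{theorem}[Threshold for fractional Brownian motion]\label{fbm theorem}
\leavevmode
\begin{enumerate}
\item If $\sum_iH_i\geq k-1$, then almost surely \eqref{equation} has a unique global solution for every $f\in C_b^\infty$ and every jointly controlled $\Phi$.
\item If $\sum_iH_i<k-1$ and $d\geq5$, then almost surely there exist $f\in C_b^\infty$ and a jointly controlled $\Phi$ for which the solution exists on $[0,1)^k$ and is unbounded.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, let $\Bcal=\prod_iI_i$ be a cube of side $h$. Put $\lambda=h/M\leq1$ with $M$ an integer, and take $\delta_i=\lambda^{H_i}$. Divide $I_i$ into $M$ intervals $J$ of length $\lambda$, and cut each of them whenever the control reaches $\delta_i^{p_i}$. This gives fine scales with
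\[
\lambda\sum_im_i\leq Y_M(\Bcal):=\lambda\sum_i\sum_J\big(1+\lambda^{-p_iH_i}\omega_i(J)\big).
\]
Each $\lambda^{-p_iH_i}\omega_i(J)$ has the law of $\omega_i(0,1)$. By Minkowski's inequality, $\Ebb\,Y_M(\Bcal)^{k+1}\leq Ch^{k+1}$ uniformly in $M$. Since $\sum_iH_i\geq k-1$,
\[
\Lambda\leq\max_i\prod_{j\neq i}\lambda m_j\leq Y_M(\Bcal)^{k-1}.
\]
Thus $\Lambda_*(\Bcal)\leq Y(\Bcal)^{k-1}$, where $Y(\Bcal)=\liminf_MY_M(\Bcal)$. Fatou's lemma, summed over the $2^{nk}$ dyadic cubes of side $T2^{-n}$, gives
\[
\Ebb\sum_\Bcal Y(\Bcal)^{k+1}\leq C2^{-n}.
\]
Almost surely, then, $\max_\Bcal\Lambda_*(\Bcal)\to0$ as $n\to\infty$. This is Condition \ref{counting condition}, and Theorem \ref{global theorem} applies.

For the second part we verify Condition \ref{roughness condition} with $\alpha_i=H_i$. Its first requirement holds because $N_iH_i\leq1$. Drop the index $i$, and write
\[
\lambda=\lambda_n,\qquad a=\lambda^{-H},\qquad\eta=\varepsilon/4,\qquad\tau=\lambda^{1+\eta}.
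\]
Fix a smooth compactly supported $\phi\geq0$ which equals one on $[-1,2]^{d-1}$. For $z\in\mathbb Z^{d-1}$ put
\[
F_z(s)=\psi_n(s)\,\phi(a\bar X_s-z),\qquad G_z=\int_0^1F_z\,d\hat X .
\]
Let $\Zcal$ be the set of $z$ such that $a\bar X$ visits $z+[0,1)^{d-1}$ during $I_n'$. The functions
\[
g_n=\sum_{z\in\Zcal}\operatorname{sign}(G_z)\,\phi(\cdot-z)
\]
form a bounded family in $C_b^\infty$, and give $J_n=\sum_{z\in\Zcal}|G_z|$. We bound this sum from below in three steps.

\emph{The number of terms.} Let $\mu$ be the Lebesgue measure of the set of $(s,t)\in I_n'\times I_n'$ with $a|\bar X_t-\bar X_s|_\infty\leq1$. The Cauchy--Schwarz inequality, applied to the times spent in the cubes, gives $|I_n'|^2\leq|\Zcal|\,\mu$. Since $(d-1)H>1$,
\[
\Ebb\mu\leq C\iint_{[0,1]^2}\min\Big(1,\frac{\lambda}{|t-s|}\Big)^{(d-1)H}ds\,dt\leq C\lambda .
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely
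\begin{equation}\label{many cubes}
|\Zcal|\geq|I_n'|^2\lambda^{\eta-1}\qquad\text{for large }n .
\end{equation}

\emph{The variances.} The path $\bar X$ is H\"older continuous of some order greater than $H/(1+\eta)$. So almost surely, for large $n$, we have $a|\bar X_t-\bar X_s|_\infty\leq1$ whenever $|t-s|\leq\tau$. Condition on $\bar X$ and suppose that this holds, with $\tau\leq|I_n'|$. For each $z\in\Zcal$ we then have $F_z=1$ on an interval of length $\tau$.

Let $F\geq0$ be a step function which is at least $1/2$ on the middle half of that interval. Let $\varrho\geq0$ be a fixed smooth bump, rescaled in time so as to be supported in this middle half. With $\mathcal F$ the Fourier transform, the spectral representation of fractional Brownian motion reads
\[
\operatorname{Var}\int F\,d\hat X=c_H\int|\mathcal FF(\xi)|^2|\xi|^{1-2H}d\xi .
\]
By Parseval's identity and the Cauchy--Schwarz inequality,
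\[
c\tau\leq\int F\varrho\leq C\Big(\operatorname{Var}\int F\,d\hat X\Big)^{1/2}\Big(\int|\mathcal F\varrho(\xi)|^2|\xi|^{2H-1}d\xi\Big)^{1/2}.
\]
The last factor is a constant times $\tau^{1-H}$, so the standard deviation is at least $c\tau^H$.

Replacing $X$ by a sufficiently fine piecewise linear approximation turns $G_z$ into an integral of just this form, and these approximations converge to $G_z$ almost surely. Given $\bar X$, each $G_z$ with $z\in\Zcal$ is therefore centred Gaussian with standard deviation $\sigma_z\geq c\tau^H$.

\emph{A small ball estimate.} Let $S=|\Zcal|^{-1}\sum_{z\in\Zcal}|G_z|/\sigma_z$. Whatever the correlations between the $G_z$, convexity of $x\mapsto x^{-1/2}$ gives
\[
\Ebb\big[S^{-1/2}\mid\bar X\big]\leq\Ebb|\mathcal N|^{-1/2}<\infty,
\]
where $\mathcal N$ is standard normal. So $S<\lambda^\eta$ has conditional probability at most $C\lambda^{\eta/2}$, which is summable in $n$.

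Combining this with \eqref{many cubes}, we find that almost surely, for large $n$,
\[
J_n\geq c\tau^H|\Zcal|\,S\geq c\,4^{-n}\lambda^{H-1+3\eta}\geq\lambda^{H-1+\varepsilon}.
\]
Condition \ref{roughness condition} holds, and Lemma \ref{cascade lemma} completes the proof.
\end{proof}

\begin{remark}
In the second part of Theorem \ref{fbm theorem} the coefficient $f$ depends on the sample. The result therefore rules out a global theory which holds for all coefficients outside a single null set, as in the first part. We do not know whether an equation with a fixed deterministic coefficient can explode with positive probability when $\sum_iH_i<k-1$.
\end{remark}

\appendix

\section{Controlled paths in one parameter}

The results here are standard; see \cite{Gub10,CDLR22} and the appendix of \cite{CP23}. We give proofs because we need Banach targets and constants that are uniform in the scale.

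Let $J$ be an interval with $\omega(J)\leq\delta^p$, carrying the scale $(\delta,\{J\})$. Replace $X^u$ by $\delta^{-|u|}X^u$, $\omega$ by $\delta^{-p}\omega$, and $z^u$ by $\delta^{|u|}z^u$. This turns the test functionals into those with $\delta=1$, respects composition, and divides integrals by $\delta$. In both proofs we may therefore assume that $\delta=1$ and $\omega(J)\leq1$.

\begin{lemma}[Composition]\label{one parameter composition}
Let $F:E\to E'$ be a smooth map of Banach spaces whose derivatives of orders $0,\dots,N$ are bounded by $L$ on a convex set $U$. Let $z\in\Dscr(J;E)$ have values $z_s^\emptyset\in U$ and satisfy $[z]\leq M$. Then
\[
F(z)=\sum_{j<N}\frac1{j!}D^jF(z^\emptyset)(z-z^\emptyset)^j
\]
satisfies $\|F(z)\|\leq C_ML$.
\end{lemma}

\begin{proof}
The components of $F(z)$ are clearly bounded by $C_ML$, so only the remainders need attention. Fix $s<t$ and put $r=\omega(s,t)^{1/p}$. We work in the untruncated shuffle algebra, where only words of length at most $N^2$ will occur, with the norm $|y|_r=\sum_ur^{|u|}|y^u|$. Products are bounded in this norm.

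Extend $X_{s,t}$ to all levels by Lyons' theorem \cite{Lyo98}, and define $\Gamma y=\sum_{u,v}y^{vu}X^v_{s,t}\,u$. This map is bounded for $|\cdot|_r$, and it is multiplicative because $X_{s,t}$ is group-like. Our hypothesis gives
\[
|z_t-\Gamma z_s|_r\leq C_Mr^N,\qquad|z_s-z_s^\emptyset|_r+|z_t-z_s^\emptyset|_r\leq C_Mr .
\]

Let $\Pi$ be the Taylor polynomial of $F$ at $z_s^\emptyset$ of degree $N-1$. Write $\approx$ for equality up to an error $C_MLr^N$ in $|\cdot|_r$. Deleting words of length at least $N$ produces such an error, so $F(z)_s\approx\Pi(z_s)$. Taylor's theorem bounds $D^j(F-\Pi)(z_t^\emptyset)$ by $C_MLr^{N-j}$, so $F(z)_t\approx\Pi(z_t)$. Hence
\[
\Gamma F(z)_s\approx\Gamma\Pi(z_s)=\Pi(\Gamma z_s)\approx\Pi(z_t)\approx F(z)_t,
\]
which is the required bound on the remainders.
\end{proof}

For $z\in\Dscr(J;E)$, the sewing lemma constructs the rough integral as a limit of Riemann sums and gives, when $\delta=1$,
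\begin{equation}\label{sewing}
\Big|\int_s^tz\,dX^a-\sum_{|u|<N}z_s^uX^{ua}_{s,t}\Big|\leq C[z]\,\omega(s,t)^{(N+1)/p}.
\end{equation}
The controlled path $y=\Ical^az$ has as its value the integral from the left endpoint. Its other components are $y^{ua}=z^u$ for $|u|<N-1$, and zero for nonempty words not ending in $a$.

\begin{lemma}[Integration]\label{one parameter integration}
For any Banach space $E$ and any $z\in\Dscr(J;E)$ we have $\|\Ical^az\|\leq C\delta\|z\|$.
\end{lemma}

\begin{proof}
Take $\delta=1$. By \eqref{sewing}, all components of $y$ are bounded by $C\|z\|$, and the remainder of $y^\emptyset$ is bounded by $C\|z\|\omega(s,t)^{N/p}$. The remainder of $y^{ua}$ equals
\[
R^u_{s,t}+\sum_{|v|=N-|u|-1}z_s^{vu}X^v_{s,t},
\]
which is at most $C\|z\|\omega(s,t)^{(N-|u|-1)/p}$. The other remainders vanish.
\end{proof}

\end{document}
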